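\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Vec}{\operatorname{\mathsf{Vec}}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\OutStab}{\mathsf{OutStab}}
\DeclareMathOperator{\Inv}{\mathsf{Inv}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\Soc}{\mathsf{Soc}}
\DeclareMathOperator{\Cl}{\mathsf{Cl}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\newcommand{\id}{\mathrm{id}}
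\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}
\title[The structure of Brauer-Picard groups]{The structure of the Brauer-Picard groups of group-theoretical fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the structure of the Brauer-Picard group of an arbitrary group-theoretical fusion category. Apart from solvable layers, it consists of a product of finite classical groups and a group of outer automorphisms of a canonical finite group. For every integral fusion category of prime power dimension we identify the Brauer-Picard group with the outer automorphism group of a canonical pointed category with a distinguished central subgroup. As applications, we show that Gasch\"utz's theorem on outer automorphisms of $p$-groups fails for fusion categories, and that Thompson's theorem on fixed-point-free automorphisms holds for weakly group-theoretical non-degenerate braided categories.
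\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a fusion category. Its Brauer-Picard group $\BrPic(\A)$, the group of Morita autoequivalences of $\A$, governs graded extensions of $\A$. It is isomorphic to the group $\Aut^{br}(\Z(\A))$ of braided autoequivalences of the center \cite{ENO1}. For vector spaces graded by a finite abelian group $A$ it is the orthogonal group of $A\oplus\widehat A$. The basic problem is to find what replaces this answer for the pointed category $\C(G,\omega)$ attached to an arbitrary finite group $G$ and a $3$-cocycle $\omega$. Up to Morita equivalence these are all the group-theoretical categories. They include all integral {\em fusion $p$-categories}, that is, integral fusion categories of dimension $p^n$ \cite{DGNO1}.

For trivial $\omega$, Nikshych and Riepel \cite{NR} studied the action of the Brauer-Picard group on Lagrangian subcategories. Generators were found in \cite{FPSV} for abelian $G$, and a Bruhat-like decomposition was proposed in \cite{LP}. Recently Nikshych \cite{Ni} constructed a homomorphism to the outer automorphism group of $G$ modulo its solvable radical.

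Marshall and Nikshych \cite{MN} began a systematic study of fusion $p$-categories. They described the subgroup $I(G,\omega)$ induced from tensor autoequivalences of $\C(G,\omega)$ by an exact sequence
\begin{equation}\label{MNseq}
Z(G)\to H^2(G,k^\times)\to I(G,\omega)\to \OutStab(\omega)\to 1 .
\end{equation}
This is the whole Brauer-Picard group when the Lagrangian subcategory $\Rep(G)$ is invariant. In this way they treated non-degenerate cocycles on elementary abelian groups and extra special groups, and found many composition factors of Lie type. In general no Lagrangian subcategory is invariant, because of electric-magnetic dualities, which \eqref{MNseq} does not see.

In this paper we treat all pairs $(G,\omega)$. For $p$-groups we obtain a closed answer, with no restriction on the prime or on the nilpotency class. We attach to an integral fusion $p$-category $\A$ a $p$-group $E$, a central subgroup $V$, and a $3$-cocycle $\Omega$ on $E$ with half-braidings $c$ along $V$. We prove (Theorem~\ref{p main}) that
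\begin{equation}\label{intro p}
\BrPic(\A)\cong \Out(E,V,\Omega,c).
\end{equation}
The right side is an explicit group of cochains, and it fits into a sequence of the same shape as \eqref{MNseq}. For $\A=\Vec_G$ the data $(E,V,\Omega,c)$ can be read off from the two central series of $G$ (Theorem~\ref{closed}).

For an arbitrary group-theoretical $\A$ we construct a canonical finite group $H$ and normal subgroups
\begin{equation}\label{intro series}
K_0\subset K_1\subset\BrPic(\A)
\end{equation}
(Theorem~\ref{structure}). The group $K_0$ is metabelian, and $\BrPic(\A)/K_1$ is a stabilizer in $\Out(H)$. The middle factor contains the dualities. Up to solvable layers it is a product of explicit linear, unitary, symplectic and orthogonal groups over finite fields. In particular, an exceptional or sporadic composition factor of $\BrPic(\A)$ always comes from automorphisms of the group $H$.

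Both results start from a Tannakian subcategory that is invariant under all autoequivalences. The idea of presenting a braided category canonically as a gauging is due to Green and Nikshych \cite{GN}, building on the core of \cite{DGNO2, Na}. Their Tannakian radical is too small for our purposes: it is trivial for the center of $\Vec_G$ when $G$ is extra special. Our subcategory is modeled on the canonical isotropic ideal of a metric Lie algebra, in the form given by Kath and Olbrich \cite{KO}. The classical groups appear because a group action on a pointed braided category turns out to be a quadratic form relative to a form parameter, in the sense of Bak \cite{B} and Petrov \cite{P}.

The scope of the results is as follows. The cochain description \eqref{intro p} is proved for integral $p$-categories only. For general $G$ we describe the layers of \eqref{intro series}, but not the extensions between them. For categories that are not group-theoretical, such as non-integral ones of dimension $2^n$, we obtain only the reduction given by Propositions~\ref{localization} and~\ref{layers}.

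Section~\ref{prelim} collects the facts that we use. In Section~\ref{canonical} we construct the invariant Tannakian subcategory and describe autoequivalences in terms of it. Section~\ref{pcat} is about $p$-categories, and Section~\ref{general} is about arbitrary group-theoretical categories. Section~\ref{applications} contains two applications. The first is a category $\C(G,\omega)$ with $|G|=p^4$ and non-pointed center whose Brauer-Picard group has order prime to $p$. The second is an analogue of Thompson's theorem.

\section{Preliminaries}\label{prelim}

The ground field $k$ is algebraically closed of characteristic zero, and $\dim$ denotes the Frobenius-Perron dimension. We write $\Inv(\D)$ for the group of invertible objects of $\D$, and $\D_{pt}$, $\D_{ad}$ for its maximal pointed and adjoint subcategories. By $\ind(F)$ we denote the autoequivalence of the center induced by a tensor autoequivalence $F$.

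\subsection{Centralizers}\label{centralizers}
Let $\C$ be a non-degenerate braided fusion category, and let $\D'$ denote the centralizer of a fusion subcategory $\D$. The following facts are in \cite[Section 3]{DGNO2}. We have $\D''=\D$, $(\D\cap\K)'=\D'\vee\K'$, and $\dim(\D)\dim(\D')=\dim(\C)$. If $\D$ is non-degenerate, then $\C=\D\bt\D'$. If the double braiding of any simple $X\in\D$ with any simple $Y\in\K$ is a scalar, then $\D_{ad}$ centralizes $\K$.

The self-braiding defines a quadratic form $q$ on $\Inv(\C)$. We write $b$ for its bicharacter, and $\C(A,q)$ for the pointed subcategory corresponding to a subgroup $A$.

Pairwise centralizing Tannakian subcategories generate a Tannakian subcategory. A Tannakian subcategory $\L$ is {\em Lagrangian} if $\L'=\L$. A fusion category is group-theoretical if and only if its center has a Lagrangian subcategory. In that case every maximal Tannakian subcategory of the center is Lagrangian \cite[Theorem 5.9]{DGNO2}. We call a subcategory of $\C$ {\em characteristic} if it is stable under $\Aut^{br}(\C)$.

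\subsection{Tannakian subcategories and central extensions}\label{gauging}
Let $\T=\Rep(H)\subset\C$ be Tannakian, with regular algebra $R=\Fun(H)$. Let $\E=\C_R$ be the category of $R$-modules in $\C$. By \cite[Section 4.4]{DGNO2}, $\E$ is faithfully graded by $H$. Its trivial component $\B$, the {\em localization} of $\C$, is a non-degenerate braided category. The group $H=\Aut(R)$ acts on $\E$, and there is a crossed braiding $X\ot Y\cong h(Y)\ot X$ for $X\in\E_h$.

We have $\C=\E^H$ and $\T'=\B^H$. Tannakian subcategories of $\C$ containing $\T$ correspond to $H$-stable Tannakian subcategories of $\B$, and Lagrangian ones correspond to Lagrangian ones. By \cite[Corollary 3.30]{DMNO},
\begin{equation}\label{center}
\Z(\E)=\C\bt\B^{rev}.
\end{equation}
The forgetful functor restricts to $X\mapsto R\ot X$ on the first factor and to the inclusion on the second.

Thus $\E$ is a {\em central $H$-extension} of $\B$. Such extensions form a $2$-groupoid equivalent to that of monoidal $2$-functors from $H$ to the Picard $2$-categorical group of $\B$; see \cite[Theorem 7.12]{ENO1} and \cite[Theorem 8.13]{DN}. The homotopy groups of the latter are $\Pic(\B)\cong\Aut^{br}(\B)$, $\Inv(\B)$ and $k^\times$. We use three consequences; for (c) compare also \cite{EM}.
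\begin{enumerate}
\item[(a)] If $h$ acts on $\B$ by a functor isomorphic to the identity, then $\E_h$ is the regular $\B$-module category.
\item[(b)] The classes of central extensions inducing a given action of $H$ on $\B$ form a single orbit of $H^3(H,k^\times)$, which acts by twisting the associator.
\item[(c)] An autoequivalence of the extension that is the identity on $\B$ acts on $\E_h$ as the module functor $a_h\ot-$, where $h\mapsto a_h$ is a $1$-cocycle with values in $\Inv(\B)$. If this cocycle is zero, the autoequivalence is the identity functor with a tensor structure coming from $H^2(H,k^\times)$.
\end{enumerate}

\section{An invariant Tannakian subcategory}\label{canonical}

\subsection{The construction}
Let $\C$ be non-degenerate, let $\T=\Rep(H)\subset \C$ be Tannakian with localization $\B$, and put $A=\Inv(\B)$. Let $\Soc(A)$ be the sum of the simple $H$-submodules of $A$, and let $J=\Soc(A)\cap\Soc(A)^\perp$. The restriction of $q$ to $J$ is a character with values $\pm1$. Let $J_0$ be its kernel.

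\begin{lemma}
The category $\C(J_0,q)$ and all the Tannakian subcategories $\Rep(S)\subset\B$ with $S$ a non-abelian simple group together generate an $H$-stable Tannakian subcategory of $\B$.
\end{lemma}
\begin{proof}
Let $\D=\Rep(S)$. Then $\D_{ad}=\D$, and $\D$ has no fusion subcategories other than $\Vec$ and itself. Let $\K$ be $\C(J_0,q)$ or another subcategory of the second kind. Then $\D\cap\K=\Vec$. So for simple $X\in\D$ and $Y\in\K$ the space $\End(X\ot Y)=\Hom(X^*\ot X,Y\ot Y^*)$ is one-dimensional. The double braiding is therefore a scalar, and $\D$ centralizes $\K$. Stability under $H$ is clear.
\end{proof}

Let $\T^+\supset\T$ be the corresponding Tannakian subcategory of $\C$. The chain $\Vec\subset\Vec^+\subset\Vec^{++}\subset\cdots$ stabilizes, and we denote its last term by $\T(\C)$. The construction involves no choices, so $\T(\C)$ is characteristic. It requires no prior knowledge of $\Aut^{br}(\C)$.

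\begin{proposition}\label{localization}
Let $\T(\C)=\Rep(H)$, and let $\B$, $A$, $J$ be as above.
\begin{enumerate}
\item[(i)] We have $|J|\le2$ and an $H$-stable decomposition $\B=\C(W,q)\bt\B_1$. Here $W$ is a semisimple $H$-module, $\Soc(\Inv(\B_1))=J$, and $\B_1$ has no non-trivial $H$-stable Tannakian subcategories.
\item[(ii)] If $\C$ is weakly group-theoretical, then $\B_1$ is pointed or is the product of a pointed and an Ising category.
\item[(iii)] If $\C$ has a Lagrangian subcategory, then $\B=\C(A,q)$ and the $H$-module $A$ is semisimple.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Since the chain has stabilized, $J_0=0$, so $|J|\le2$. Let $W$ be an $H$-stable complement of $J$ in $\Soc(A)$. It is non-degenerate, and we let $\B_1$ be the centralizer of $\C(W,q)$. The socle of $\Inv(\B_1)$ is $\Soc(A)\cap W^\perp=J$.

Suppose that $\Rep(N)\subset\B_1$ is a non-trivial $H$-stable Tannakian subcategory. The group $N$ has a simple quotient, which is abelian because the chain has stabilized. So $\widehat N$ is a non-zero submodule of $\Inv(\B_1)$ on which $q=1$. It meets $J$ non-trivially, contrary to $J_0=0$.

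(ii) By (i), $\B_1$ is the core of $\B_1^H$. The latter category is weakly group-theoretical by \cite[Proposition 4.1]{ENO2}. The core of a weakly group-theoretical braided category has the stated form by \cite[Theorem 1.1]{Na}.

(iii) A maximal Tannakian subcategory containing $\T(\C)$ is Lagrangian, so $\B$ has an $H$-stable Lagrangian subcategory $\L$. By (i), $\L\cap\B_1=\Vec$. Since $\L_{ad}\subset\B_{ad}\subset\B_1$, the category $\L$ is pointed. The projection $\Inv(\L)\to W$ is injective, so $\Inv(\L)\subset\Soc(A)$. Finally,
\[
\B=(\L\cap\B_1)'=\L\vee\C(W,q)\subset\C(\Soc(A),q).\qedhere
\]
\end{proof}

\subsection{Autoequivalences preserving a Tannakian subcategory}
Let $\T=\Rep(H)\subset\C$ be any Tannakian subcategory. Let $\Gamma\subset\Aut(\E)$ consist of the classes of tensor autoequivalences $F$ such that $\ind(F)$ preserves one, and hence both, of the factors in \eqref{center}. The next lemma extends \cite[Theorem 3.3]{MN} to algebras that are not Lagrangian.

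\begin{lemma}\label{Gamma}
The map $F\mapsto\ind(F)|_\C$ gives an exact sequence $H\to\Gamma\to\Aut^{br}(\C)$. The image of the second map is the stabilizer of $\T$.
\end{lemma}
\begin{proof}
Let $\Phi(X)=R\ot X$. For $F\in\Gamma$ and $\phi=\ind(F)|_\C$ we have $F\Phi\cong\Phi\phi$ as tensor functors. The subcategory $\T$ consists of the objects sent by $\Phi$ to multiples of $\be$, so $\phi(\T)=\T$.

Conversely, suppose that $\phi(\T)=\T$. Then $\phi(R)\cong R$ as algebras, by uniqueness of the symmetric fiber functor. After choosing an isomorphism, $\phi$ takes $R$-modules to $R$-modules and defines a tensor autoequivalence $F$ of $\E$. The half-braiding of $\Phi(X)$ comes from the braiding of $\C$, so $\ind(F)|_\C\cong\phi$. Taking $\phi=\id$ gives the action of $H=\Aut(R)$.

Finally, let $\ind(F)|_\C\cong\id$. The right adjoint $\Psi$ of $\Phi$ forgets the module structure. Its lax monoidal structure determines the algebra $R=\Psi(\be)$, its action on each $\Psi(Y)$, and the product $\ot_R$. From $F\Phi\cong\Phi$ we get a monoidal isomorphism $\Psi F^{-1}\cong\Psi$. Its value on $\be$ is an automorphism of $R$, and it identifies $F^{-1}$ with the twist of module structures by this automorphism.
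\end{proof}

Thus every $F\in\Gamma$ comes from some $\phi$ and an isomorphism $\phi(R)\cong R$. These induce an automorphism $\alpha$ of $H=\Aut(R)$, with $F(\E_h)=\E_{\alpha(h)}$ and $FhF^{-1}\cong\alpha(h)$. Let $\Gamma^1$ be the kernel of $F\mapsto\alpha$, and let $\Gamma^0$ be the kernel of the restriction $\Gamma^1\to\Aut^{br}(\B)$.

Let $U\subset\Aut^{br}(\B)$ be the stabilizer of the isomorphism class of the action of $H$ on $\B$. Let $U_0\subset U$ be the stabilizer of the class of the central extension $\E$.

\begin{proposition}\label{layers}
Suppose that $\T$ is characteristic, and let $K_i$ be the image of $\Gamma^i$ in $\Aut^{br}(\C)$. Then $K_0\subset K_1$ are normal subgroups of $\Aut^{br}(\C)$ with the following properties.
\begin{enumerate}
\item[(i)] There is an exact sequence $H^2(H,k^\times)\to\Gamma^0\to H^1(H,\Inv(\B))$. In particular, $K_0$ is metabelian.
\item[(ii)] The group $K_1/K_0$ is the quotient of $U_0$ by the image of $Z(H)$. The subgroup $U_0$ is the kernel of a homomorphism from $U$ to a quotient of $H^3(H,k^\times)$.
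\item[(iii)] The group $\Aut^{br}(\C)/K_1$ is the stabilizer in $\Out(H)$ of the class of the central extension $\E$, taken modulo $\Aut^{br}(\B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{Gamma}, $\Aut^{br}(\C)$ is the quotient of $\Gamma$ by the image of $H$. An element $h\in H$ induces the corresponding inner automorphism of $H$, so its image lies in $\Gamma^1$ exactly when $h$ is central. By definition, $\Gamma^1/\Gamma^0=U_0$. This gives (iii) and the first claim of (ii).

By \ref{gauging}(b), $U$ acts on a set on which $H^3(H,k^\times)$ acts transitively, and the two actions commute. So $U$ acts by translations. This gives the second claim of (ii).

For (i), choose an identification $F|_\B\cong\id$ and apply \ref{gauging}(c). Tensor automorphisms of $\id_\B$ are the double braidings with objects $a\in\Inv(\B)$. Changing the identification by such an automorphism changes the cocycle $a_h$ by the coboundary of $a$, up to sign. So the class of $a_h$ is well defined, and if it vanishes we can arrange that $a_h=0$.
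\end{proof}

\section{Brauer-Picard groups of fusion $p$-categories}\label{pcat}

\subsection{Central cocycles}
Let $E$ be a finite group and $V$ a central subgroup. A {\em central cocycle} on $(E,V)$ is a pair $(\Omega,c)$, where $\Omega\in Z^3(E,k^\times)$ and $c:V\times E\to k^\times$ satisfy
\begin{align*}
\frac{c(v,xy)}{c(v,x)\,c(v,y)}&=\frac{\Omega(x,v,y)}{\Omega(v,x,y)\,\Omega(x,y,v)},\\
\frac{c(uv,x)}{c(u,x)\,c(v,x)}&=\frac{\Omega(u,v,x)\,\Omega(x,u,v)}{\Omega(u,x,v)}
\end{align*}
for $u,v\in V$ and $x,y\in E$. These are the hexagon axioms; compare the quasi-abelian cocycles of Naidu \cite{N2}. They say that the half-braidings $c(v,-)$ lift $V$ to a pointed subcategory $\V\subset\Z(\C(E,\Omega))$. We call $(\Omega,c)$ {\em non-degenerate} if the quadratic form $v\mapsto c(v,v)$ is.

For a $2$-cochain $\mu$ on $E$, let $\partial\mu$ be the central cocycle with components
\[
\frac{\mu(y,z)\,\mu(x,yz)}{\mu(xy,z)\,\mu(x,y)}\qquad\text{and}\qquad\frac{\mu(x,v)}{\mu(v,x)}.
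\]
Let $H^3(E|V)$ be the group of central cocycles modulo the image of $\partial$. Let $H^2(E|V)\subset H^2(E,k^\times)$ consist of the classes $\mu$ with $\partial\mu=1$. By \cite{IM}, this is the image of inflation from $H^2(E/V,k^\times)$.

A tensor autoequivalence of $\C(E,\Omega)$ preserving $\V$ is given by a pair $(\alpha,\mu)$ such that
\[
\alpha\in\Aut(E),\qquad\alpha(V)=V,\qquad\alpha^*(\Omega,c)=(\Omega,c)\,\partial\mu .
\]
Here $\mu$ is taken modulo coboundaries of $1$-cochains, and the product is
\[
(\alpha,\mu)(\alpha',\mu')=(\alpha\alpha',\,(\alpha'^*\mu)\,\mu').
\]
Let $\Out(E,V,\Omega,c)$ be the quotient of this group by the conjugations by invertible objects. Let $\OutStab(\Omega,c)\subset\Out(E)$ be the stabilizer of $V$ and of the class of $(\Omega,c)$ in $H^3(E|V)$. The definitions give an exact sequence
\begin{equation}\label{Outseq}
Z(E)\to H^2(E|V)\to\Out(E,V,\Omega,c)\to\OutStab(\Omega,c)\to1 ,
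\end{equation}
where the first map sends $z$ to the tensor structure of conjugation by $z$.

\begin{proposition}\label{model}
\begin{enumerate}
\item[(i)] Let $(\Omega,c)$ be non-degenerate, and let $\C=\V'$. Then $\T=\C\cap\Rep(E)$ equals $\Rep(E/V)$, the corresponding category $\E$ is $\C(E,\Omega)$, and the stabilizer of $\T$ in $\Aut^{br}(\C)$ is isomorphic to $\Out(E,V,\Omega,c)$.
\item[(ii)] A pair $\T=\Rep(H)\subset\C$ arises in this way whenever $\B$ is pointed and $H$ acts trivially on $\Inv(\B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\Z(\C(E,\Omega))=\C\bt\V$ and $\dim(\C)=|E|^2/|V|$. A representation of $E$ centralizes $\V$ exactly when $V$ acts trivially on it. Hence $\T=\Rep(E/V)$.

The right adjoint of the forgetful functor $\C\to\C(E,\Omega)$ sends $\be$ to the largest subobject of $\Fun(E)$ lying in $\C$, which is $R=\Fun(E/V)$. By \cite[Lemma 3.5]{DMNO}, the image of this functor is $\C_R$. It has dimension $\dim(\C)/|E/V|=|E|$, so it is all of $\C(E,\Omega)$.

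Thus $\Gamma$ is the group of pairs $(\alpha,\mu)$ above. The crossed braiding identifies the action of $h\in E/V$ with conjugation by an invertible object of degree $h$. Now apply Lemma~\ref{Gamma}.

(ii) A braided autoequivalence of a pointed category is determined up to isomorphism by its action on objects. So by \ref{gauging}(a) each $\E_h$ is the regular module category. It has $|\Inv(\B)|$ simple objects, and its dimension is $\dim(\B)=|\Inv(\B)|$. Hence $\E$ is pointed. Take $E=\Inv(\E)$, $V=\Inv(\B)$, and $\V=\B^{rev}$ as in \eqref{center}.
\end{proof}

\subsection{The Brauer-Picard group}

\begin{theorem}\label{p main}
Let $p$ be any prime and $\A$ an integral fusion $p$-category. The category $\E$ attached to $\T(\Z(\A))$ is pointed. It is given by a $p$-group $E$, an elementary abelian central subgroup $V$, and a non-degenerate central cocycle $(\Omega,c)$, with $|E|^2=|V|\dim(\A)^2$. We have
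\[
\BrPic(\A)\cong\Out(E,V,\Omega,c).
\]
In particular, there is an exact sequence
\[
Z(E)\to H^2(E|V)\to\BrPic(\A)\to\OutStab(\Omega,c)\to1 .
\]
\end{theorem}
\begin{proof}
By \cite{DGNO1}, $\Z(\A)$ has a Lagrangian subcategory. By Proposition~\ref{localization}(iii), $\B=\C(A,q)$ with $A$ a semisimple $H$-module. Since $|H|^2|A|=\dim(\A)^2$, both $H$ and $A$ are $p$-groups. Hence $A$ is elementary abelian and $H$ acts trivially on it. As $\T(\Z(\A))$ is characteristic, the theorem follows from Proposition~\ref{model} and \eqref{Outseq}.
\end{proof}

So induction produces all Morita autoequivalences once an abelian factor is added.

\begin{corollary}
There are an elementary abelian $p$-group $N$ and a $3$-cocycle $\eta$ on $N$ such that $\A\bt\C(N,\eta)$ is Morita equivalent to $\C(E,\Omega)$, and $\BrPic(\A)$ is the stabilizer in $I(E,\Omega)$ of the factor $\Z(\C(N,\eta))$ of the center.
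\end{corollary}
\begin{proof}
The category $\V=\B^{rev}$ has a Lagrangian subcategory, so it has the form $\Z(\C(N,\eta))$. By \cite[Proposition 3.1]{MN}, $I(E,\Omega)$ is the quotient of $\Aut(\C(E,\Omega))$ by conjugations.
\end{proof}

\subsection{The case of a trivial cocycle}
Let $G$ be a nilpotent group, with lower central series $G=\gamma_1\supset\gamma_2\supset\cdots$ and upper central series $1=Z_0\subset Z_1\subset\cdots$. Put
\[
M=\prod_{i\ge1}(\gamma_i\cap Z_i),\qquad N=\prod_{i\ge1}(\gamma_{i+1}\cap Z_i).
\]
Since $[\gamma_j,Z_i]=1$ for $i\le j$, the group $M$ is abelian. Also $[G,M]\subset N\subset M$. Repeated use of the modular law gives $M=\bigcap_{i\ge0}\gamma_{i+1}Z_i$.

Let $\kappa\in H^2(G/N,M)$ be the image of the class of the extension $N\to G\to G/N$. Put
\[
E=\widehat M\rtimes G/N .
\]
Let $\Omega\in H^3(E,k^\times)$ be the cup product of the tautological $1$-cocycle $E\to\widehat M$ with $\kappa$.

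\begin{theorem}\label{closed}
There is a braided equivalence $\Z(\C(E,\Omega))\cong\Z(\Vec_G)\bt\Z(\Vec_{M/N})$. The second factor defines a non-degenerate central cocycle $(\Omega,c)$ on a subgroup $V\cong M/N\times\widehat{M/N}$ of $E$, and
\[
\BrPic(\Vec_G)\cong\Out(E,V,\Omega,c).
\]
\end{theorem}
\begin{proof}
For commuting normal subgroups $K,L$ of a finite group, let $\D(K,L)$ be the subcategory of the center formed by the objects supported on $K$ on which $L$ acts trivially. By \cite{NNW}, its centralizer is $\D(L,K)$, and the iterated adjoint subcategories of $\Z(\Vec_G)$ are $\C_i=\D(\gamma_{i+1},Z_i)$. Therefore the subcategory
\[
\bigvee_i\,(\C_i\cap\C_i')=\bigvee_i\D(\gamma_{i+1}\cap Z_i,\,\gamma_{i+1}Z_i)=\D(N,M)
\]
is characteristic.

Since $M/N$ is central in $G/N$, the map $G\times M/N\to G/N$, $(g,m)\mapsto gm^{-1}$, is a homomorphism. Its kernel $\Delta$ is the diagonal copy of $M$, and the class of this extension is $\kappa$. Dualizing with respect to $\Delta$ gives a braided equivalence $\Z(\Vec_{G\times M/N})\cong\Z(\C(E,\Omega))$ that takes $\D(\Delta,\Delta)$ to $\Rep(E)$; see \cite{N1} and \cite[Section 4.3]{MN}.

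The subcategory $\D(\Delta,\Delta)$ meets the factor $\Z(\Vec_{M/N})$ trivially, so the invertible objects of this factor embed into $E$. It meets the factor $\Z(\Vec_G)$ in $\D(N,M)$. Proposition~\ref{model}(i) completes the proof.
\end{proof}

\begin{example}
For abelian $G$ we have $E=V=\widehat G\times G$, and we recover the orthogonal group. If $M=N$, then $V=1$ and $\BrPic(\Vec_G)=I(E,\Omega)$. This happens for extra special groups, as in \cite{MN}. It also happens for the unitriangular groups of size $2m+1$ over any finite field, where $M=N=\gamma_{m+1}$.
\end{example}

\section{Brauer-Picard groups of group-theoretical categories}\label{general}

For general $G$ the group $H$ acts non-trivially on $A$, and $\E$ is not pointed. In this section we compute the group $U$ of Proposition~\ref{layers}.

\subsection{Group actions as quadratic forms}
Let $X$ be a finite $H$-module. Consider pointed braided categories with group of invertible objects $X$, equipped with a braided action of $H$ inducing the module structure. Let $Q(X)$ be the set of their classes under equivariant braided equivalences that are the identity on $X$.

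Such a structure is given by $k^\times$-valued cochains satisfying multiplicative equations. Hence $Q(X)$ is an abelian group, which we write additively, and $Q$ is a contravariant functor. An $H$-invariant bicharacter $t$ on $X$ defines a class $\tau(t)\in Q(X)$, namely $\Vec_X$ with braiding $t$ and the strict action of $H$. The map $\tau$ is additive and natural in $X$.

The action of $H$ on $\B=\C(A,q)$ is an element $\xi\in Q(A)$, and
\[
U=\{z\in\Aut_H(A)\mid z^*\xi=\xi\}.
\]

\begin{lemma}\label{polar}
For homomorphisms of $H$-modules $f,g:X\to A$ we have
\[
(f+g)^*\xi=f^*\xi+g^*\xi+\tau\big(b(f-,\,g-)\big).
\]
\end{lemma}
\begin{proof}
Pull $\xi$ back to $X\oplus X$ along $(x,y)\mapsto fx+gy$. Subtract $\tau(t)$, where $t((x,y),(x',y'))=b(fx,gy')$. This does not change the restrictions to the two summands, and it makes the summands centralize each other. The tensor product functor from their Deligne product is then an equivariant braided equivalence. So the difference is the sum of the pullbacks of $f^*\xi$ and $g^*\xi$ along the two projections. Now restrict to the diagonal.
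\end{proof}

\subsection{The group $U$}
Assume that $A$ is semisimple and $b$ is non-degenerate. Let $S$ be a simple constituent of $A$, of characteristic $p$. Then $\bF=\End_H(S)$ is a finite field, and $M_S=\Hom_H(S,A)$ is a vector space over $\bF$. Define
\[
\xi_S:M_S\to Q(S),\quad f\mapsto f^*\xi,\qquad\qquad M_S^0=\xi_S^{-1}(\text{image of }\tau).
\]
By Lemma~\ref{polar}, $\xi_S$ is additive modulo the image of $\tau$. By naturality of $\tau$, $M_S^0$ is an $\bF$-subspace. The form $b$ puts $M_S$ and $M_{\widehat S}$ in perfect duality. Put
\[
\overline M_S=M_S^0\big/\big(M_S^0\cap(M^0_{\widehat S})^\perp\big).
\]

\begin{proposition}\label{unitary}
We have $U=\prod_SU_S$, where $S$ runs over the simple constituents of $A$ up to isomorphism and duality. The kernel of the action of $U_S$ on $\overline M_S$ is a $p$-group, and its image $\Cl(S)$ is as follows.
\begin{enumerate}
\item[(i)] If $S\not\cong\widehat S$, then $\Cl(S)=GL(\overline M_S)$.
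\item[(ii)] If $S\cong\widehat S$, then $\Cl(S)$ is the full isometry group of a non-degenerate hermitian, alternating or quadratic form on $\overline M_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\id_A$ as a sum of projections onto simple summands and apply Lemma~\ref{polar}. We see that $z\in\Aut_H(A)$ preserves $\xi$ if and only if it preserves $b$ and all the functions $\xi_S$. This gives the product decomposition. Fix $S$, and write $M=M_S$, $M^0=M^0_S$.

(i) Here $S$ has no non-trivial invariant bicharacters, so $\xi_S$ is additive with kernel $M^0$. The same holds for $\widehat S$. Hence $U_S$ consists of the $z\in GL(M)$ that act trivially on $M/M^0$ and on $K=(M^0_{\widehat S})^\perp$. Those that also act trivially on $\overline M_S$ are unipotent.

Choose a complement $M_1$ of $M^0\cap K$ in $M^0$, and a complement of $M_1$ in $M$ containing $K$. Extending automorphisms of $M_1$ by the identity on the second complement shows that $\Cl(S)=GL(\overline M_S)$.

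(ii) The invariant bicharacters on $S$ form a one-dimensional space over $\bF$. Choose a non-trivial one with $t(y,x)=t(x,y)^\varepsilon$, where $\varepsilon=\pm1$. Define an involution of $\bF$ and a form $h:M\times M\to\bF$ by
\[
t(\lambda x,y)=t(x,\bar\lambda y),\qquad b(fx,gy)=t(x,h(f,g)y).
\]
Then $h$ is non-degenerate and sesquilinear, and $h(g,f)=\varepsilon\overline{h(f,g)}$. Put $\tau_S(\lambda)=\tau(t(-,\lambda-))$. We have
\begin{equation}\label{formparam}
\xi_S(f+g)=\xi_S(f)+\xi_S(g)+\tau_S(h(f,g)),\qquad\mu^*\tau_S(\lambda)=\tau_S(\bar\mu\lambda\mu)
\end{equation}
for $f,g\in M$ and $\lambda,\mu\in\bF$. If $\xi_S(f)=\tau_S(\lambda)$, then comparing double braidings gives $h(f,f)=\lambda+\varepsilon\bar\lambda$.

Let $\Lambda$ be the kernel of $\tau_S$. Taking $f=0$ in the last statement, and interchanging $f$ and $g$ in \eqref{formparam}, we get
\[
\{\lambda-\varepsilon\bar\lambda\mid\lambda\in\bF\}\subset\Lambda\subset\Lambda_{\max}=\{\lambda\mid\lambda+\varepsilon\bar\lambda=0\}.
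\]
The two bounds coincide unless $p=2$ and the involution is trivial. In that case $\Lambda$ is stable under multiplication by squares, so it is $0$ or $\bF$. Thus there are two possibilities.
\begin{itemize}
\item $\Lambda=\Lambda_{\max}$. Then the restriction of $\xi_S$ to $M^0$ is determined by $h$. On $M^0$ the form $h$ is hermitian up to a scalar, or alternating, or symmetric with $p$ odd.
\item $\Lambda=0$, $p=2$, and the involution is trivial. Then $\xi_S=\tau_S\circ\varphi$ on $M^0$, where $\varphi$ is a quadratic form with polarization $h$.
\end{itemize}

Let $z\in U_S$. Since $\xi_S$ is additive modulo the image of $\tau$, we have $(z-1)M\subset M^0$. Hence $z$ fixes $(M^0)^\perp$ pointwise, and in particular it fixes $P=M^0\cap(M^0)^\perp$. If $z$ also acts trivially on $\overline M_S=M^0/P$, then it is unipotent.

Choose a complement $M_1$ of $P$ in $M^0$, so that $M=M_1\oplus M_1^\perp$. By \eqref{formparam}, an isometry of $M_1$ preserving $\xi_S$, extended by the identity on $M_1^\perp$, lies in $U_S$. So $\Cl(S)$ is the isometry group of $h$ in the first case. In the second case it is the orthogonal group of $\varphi$, provided that $\varphi(P)=0$.

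It remains to treat the second case when $\varphi(P)\ne0$, so that $\varphi(P)=\bF$. Given $\lambda\in\bF^\times$, every vector of $\overline M_S$ has a lift $v\in M^0$ with $\varphi(v)=\lambda^{-1}$. The map $f\mapsto f+\lambda h(v,f)v$ preserves $h$, since $h(v,v)=0$. By \eqref{formparam} it changes $\xi_S(f)$ by
\[
\tau_S\big(\lambda h(v,f)^2+\lambda h(v,f)^2\big)=0 .
\]
Thus $\Cl(S)$ contains all symplectic transvections, and it is the symplectic group of $h$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{structure}
Let $\A$ be a group-theoretical fusion category and let $\T(\Z(\A))=\Rep(H)$. Then the localization is $\C(A,q)$, where $A$ is a semisimple $H$-module and $|H|^2|A|=\dim(\A)^2$. There are normal subgroups $K_0\subset K_1$ of $\BrPic(\A)$ with the following properties.
\begin{enumerate}
\item[(i)] The group $K_0$ is an extension of a subquotient of $H^1(H,A)$ by a quotient of $H^2(H,k^\times)$.
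\item[(ii)] The group $K_1/K_0$ is the quotient by the image of $Z(H)$ of a group $U_0$ with $[U,U]\subset U_0\subset U$. The group $U$ has a nilpotent normal subgroup with quotient $\prod_S\Cl(S)$.
\item[(iii)] The group $\BrPic(\A)/K_1$ is the stabilizer in $\Out(H)$ of the class of the central extension $\E$, taken modulo $O(A,q)$.
\end{enumerate}
In particular, the non-abelian composition factors of $\BrPic(\A)$ are exactly those of the classical groups $\Cl(S)$ together with those of the stabilizer in (iii).
\end{theorem}
\begin{proof}
Combine Propositions~\ref{localization}(iii), \ref{layers} and \ref{unitary}.
\end{proof}

\section{Applications}\label{applications}

\subsection{A Brauer-Picard group of order prime to $p$}
Gasch\"utz \cite{Ga} proved that a non-abelian $p$-group $G$ has an outer automorphism of order $p$. By \eqref{MNseq}, $p$ then divides $|\BrPic(\Vec_G)|$. This fails in the presence of a cocycle.

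\begin{theorem}
For every prime $p\ge5$ there are a group $G$ of order $p^4$ and a $3$-cocycle $\omega$ such that $\Z(\C(G,\omega))$ is not pointed and $\BrPic(\C(G,\omega))$ is dihedral of order $2(p-1)$.
\end{theorem}
\begin{proof}
Consider the Lie ring of order $p^5$ with additive generators $x,y,z$ of orders $p^2,p^2,p$ and brackets
\[
[x,y]=z,\qquad[z,x]=px,\qquad[z,y]=-py.
\]
It has class $3<p$. Let $E$ be the group associated with it by the Lazard correspondence. Then $V=\langle px,py\rangle$ is both the center and the third lower central subgroup of $E$. The quotient $H=E/V$ is the Heisenberg group of exponent $p$. Put $W=E/[E,E]\cong\bF_p^2$. The $p$th power map induces an isomorphism $W\to V$.

The automorphisms $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z)$ with $\lambda^{p-1}=1$ and $(x,y,z)\mapsto(y,x,-z)$ generate a dihedral group $D$ of order $2(p-1)$. It preserves the form $q(ipx+jpy)=\zeta^{ij}$ on $V$, where $\zeta$ is a primitive $p$th root of unity.

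Any automorphism of $E$ acts on $W$ by a matrix $g$ with $\det(g)\,\delta g=g\delta$, where $\delta=\mathrm{diag}(1,-1)$. Such a matrix is diagonal with determinant $1$ or antidiagonal with determinant $-1$. So the image of $\Aut(E)$ in $GL(W)$ is exactly $D$.

{\em Step 1: the cocycle.} The obstruction to a non-degenerate central cocycle on $(E,V)$ with form $q$ is the Pontryagin square of the extension class of $E$; see \cite[Section 8.7]{ENO1} and \cite{CGPW}. It is a $D$-invariant element of $H^4(H,k^\times)=H^5(H,\mathbb Z)$.

By \cite{L}, this group has order $p^3$ and is spanned by products of classes in $H^2(H,\mathbb Z)=W^*$ and $H^3(H,\mathbb Z)=W^*\ot\det^{-1}$. As a module over $\Out(H)=GL(W)$ it is therefore $S^2(W^*)\ot\det^{-1}$. Since $p\ge5$, the diagonal subgroup of $D$ fixes only one line, and the other elements of $D$ act on this line by $-1$. So the obstruction vanishes.

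The classes with form $q$ make up a coset in $H^3(E|V)$. This is a finite $p$-group, because the kernel of its map to $H^3(E,k^\times)$ is a quotient of the group of bicharacters $V\times E\to k^\times$. As $|D|$ is prime to $p$, the coset contains a $D$-invariant class $(\Omega,c)$.

Let $\C$ and $\T=\Rep(H)$ be as in Proposition~\ref{model}. Then $\dim(\C)=p^8$. An isotropic line in $V$ gives a Lagrangian subcategory of $\C$, so $\C=\Z(\C(G,\omega))$ with $|G|=p^4$.

{\em Step 2: $\T$ is characteristic.} Since $Z(E)=V$, the center of $\C(E,\Omega)$ has $|\widehat E||V|$ invertible objects. So $\C_{pt}=\Rep(W)$, and $\C$ is not pointed.

We claim that a simple $X\in\C$ lies in $\T$ if and only if $X\ot X^*\in\C_{pt}$. Necessity is clear. Conversely, such an $X$ is supported on a single element $v\in E$, which must be central. So $X=Y\ot\tilde v$ with $\tilde v\in\V$ and $Y\in\Rep(E)$. As $Y\ot Y^*$ is a sum of characters, the third lower central subgroup $V$ acts trivially on $Y$. Thus $Y\in\T$, and $\tilde v\in\C\cap\V$ is trivial. This proves the claim.

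{\em Step 3: $H^2(E|V)$ is trivial.} Since $V\subset[E,E]$, the transgression $\widehat V\to H^2(H,k^\times)$ is injective. Both groups have order $p^2$, so inflation to $E$ is zero. By Proposition~\ref{model} and \eqref{Outseq}, we now have $\Aut^{br}(\C)=\OutStab(\Omega,c)$.

{\em Step 4: $\OutStab(\Omega,c)=D$.} Let $\alpha$ preserve the class of $(\Omega,c)$ and act trivially on $W$. We must show that $\alpha$ is inner. It is inner on $H$, so we may assume that $\alpha(e)=ef(e)$ for a homomorphism $f:W\to V$.

For $e\in E$ let $K=\langle e,V\rangle$. The center of $\C(K,\Omega|_K)$ is pointed. Indeed, $K$ is abelian, and the alternating trilinear form of $\Omega|_K$ vanishes because $V$ lies in its radical and $K/V$ is cyclic. In this center, choose an invertible object $X$ supported on $e$ and centralizing $\V$. It is unique up to a character of $K/V$. So the $p$th power $\Theta(e)$ of its self-braiding depends only on $e$ and on the class of $(\Omega,c)$. Hence $\Theta\circ\alpha=\Theta$.

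On the objects supported on $V$ that centralize $\V$, the quadratic form is $q^{-1}$. The object $X^{\ot p}$ is one of them, and it is supported on $e^p$. It follows that
\[
\Theta(ev)=\Theta(e)\,b(e^p,v)^{-1},\qquad v\in V,
\]
where $b$ is the bicharacter of $q$. Therefore $b(e^p,f(e))=1$ for all $e$. So $(e,e')\mapsto b(e^p,f(e'))$ is an alternating form on $W$, and it determines $f$. There are thus at most $p$ possibilities for $f$. The conjugations by powers of $z$ account for all of them.
\end{proof}

\subsection{Fixed-point-free autoequivalences}
Thompson \cite{T} proved that a finite group with a fixed-point-free automorphism of prime order is nilpotent. Rowley \cite{Ro}, using the classification of finite simple groups, proved solvability for automorphisms of any order. Schopieray \cite{S} began the study of such automorphisms of fusion rings.

\begin{theorem}
Let $\C$ be a weakly group-theoretical non-degenerate braided fusion category. Suppose that $\sigma\in\Aut^{br}(\C)$ fixes no simple object other than $\be$. Then $\C$ is solvable. If $\sigma$ has prime order, then $\C$ is nilpotent.
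\end{theorem}
\begin{proof}
Let $\T(\C)=\Rep(H)$. Lift $\sigma$ to $F\in\Gamma$, and let $\alpha\in\Aut(H)$ be the associated automorphism. By Brauer's permutation lemma, $\alpha$ fixes no non-trivial conjugacy class of $H$. In particular, $\alpha$ is fixed-point-free on $H$, and hence on every $\alpha$-invariant quotient of $H$.

We claim that $F$ fixes no simple object $X\ne\be$ of $\B$. Suppose that it does. The simple objects of $\T'=\B^H$ lying over $X$ correspond to the simple modules over $\bigoplus_h\Hom(X,h(X))$, which is a twisted group algebra of the stabilizer $H_X$. The functor $F$ induces an automorphism of this algebra that maps degree $h$ to degree $\alpha(h)$. The center of the algebra is graded by the conjugacy classes of $H_X$, and only the trivial class is fixed. So the trace of this automorphism on the center is $1$. Hence it fixes a primitive central idempotent, and $\sigma$ fixes a simple object lying over $X$. This contradiction proves the claim.

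The group $J$ of Proposition~\ref{localization} is $F$-stable and has order at most $2$, so $J=0$. Then $\B_1$ has no non-trivial invertible objects, and $\B_1=\Vec$ by part (ii) of that proposition. Thus $\B=\C(A,q)$, where $A$ is semisimple and $F$ has no non-zero fixed points in $A$. By Rowley's theorem $H$ is solvable. So $\C=\E^H$ is solvable by \cite[Proposition 4.5]{ENO2}.

Now let $\sigma$ have prime order $r$. Then $F^r$ lies in the image of $H$ in $\Gamma$ and commutes with $F$, so $F^r=1$. Hence $\alpha^r=1$, and $H$ is nilpotent by Thompson's theorem.

Fix a prime $p$, and let $A_p$ be the $p$-part of $A$. The Sylow $p$-subgroup of $H$ acts trivially on $A_p$, by semisimplicity. Suppose that the $p'$-part of $H$ has a non-trivial image $K$ in $GL(A_p)$. Then $K$ and $F$ generate a Frobenius group with kernel $K$, and $K$ has no non-zero fixed vectors in $[A_p,K]\ne0$. By \cite[Theorem 15.16]{I}, $F$ permutes a basis of $[A_p,K]$ and so has a non-zero fixed vector. This is impossible.

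Thus $H$ acts trivially on $A$. By Proposition~\ref{model}(ii), $\C$ is a subcategory of $\Z(\C(E,\Omega))$, where $E$ is a central extension of $H$. The group $E$ is nilpotent, so this center is a product of fusion categories of prime power dimension. Therefore $\C$ is nilpotent.
\end{proof}

\end{document}
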